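\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bof}{\mathbb F}
\newcommand{\co}{\mathcal O}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\title[On the first cohomology group for lattices]
{On the first cohomology group for lattices over arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} The first cohomology of a finite group acting on $\bz^n$ is bounded in terms of $n$ alone. The optimal bound was determined for cyclic groups in work of Lenstra and Oort, Lorenzini and Edixhoven. We prove an inequality for the norm map on finite modules and use it to find the optimal bound, at each prime, for all finite groups. In particular the cohomology is killed by $\lcm(1,\dots,n+1)$. We also obtain the optimal bound for the denominators of the Fourier coefficients of a sparse integral function on any finite abelian group.
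\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $L$ a $\bz[G]$-lattice of rank $n$. The finite group $H^1(G,L)$ occurs in many places: as the component group of the fixed locus of $G$ on the torus $L\otimes\mathbb R/\bz$, as the Picard group of an algebraic torus, and as the receptacle for the algebraic part of the Brauer group of a variety. In such situations one usually knows $n$ but not $G$, and so one is led to the problem of finding the best bound for $H^1(G,L)$ in terms of $n$. That some bound exists follows from Minkowski's theorem \cite{mink}, according to which the order of a finite subgroup of $GL_n(\bz)$ divides
\begin{equation}\prod_p p^{\lfloor \frac{n}{p-1}\rfloor+\lfloor \frac{n}{p(p-1)}\rfloor+\lfloor \frac{n}{p^2(p-1)}\rfloor+\cdots}.\label{minkowski}\end{equation}
This number therefore kills $H^1(G,L)$. Bounds of this kind are used, for example, in the study of uniform boundedness of Brauer groups \cite{vav}.

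If $G$ is {\em cyclic} the problem has a complete solution, which grew out of the work of Lenstra and Oort \cite{lo} and of Lorenzini \cite{lor} on abelian varieties with bad reduction and received its final form from Edixhoven \cite{edix}. It is expressed by the invariant
\[ \delta(A):=\sum_i (q_i-1),\qquad A\cong\bigoplus_i\bz/q_i\bz,\quad q_i\text{ prime powers},\]
of a finite abelian group $A$: the groups which occur in rank $n$ are those with $\delta(A)\leq n$. One cannot pass from there to other groups by d\'evissage, since $\delta$ of an extension may be much larger than the sum of the values on the two pieces. D\'evissage does bound the order of the $p$-primary part $H^1(G,L)_p$ by $p^{n/(p-1)}$, but like (\ref{minkowski}) this still allows elements whose order is exponential in $n$. The aim of this paper is to show that, one prime at a time, no finite group does worse than a cyclic one.

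In section \ref{sec:problem} we translate the problem into a question about the denominators of the averaging operator (Prop. \ref{prop:reform}). In section \ref{sec:norm} we prove our main tool, the inequality
\[ |G|\cdot\delta(N_GM)\leq\delta(M)\]
for a finite $p$-primary module $M$ over a $p$-group $G$ (Prop. \ref{prop:norm}). Unlike the statement about lattices it can be proven one group of order $p$ at a time. In section \ref{sec:cyclic} we record the extremal examples, all of which come from cyclic groups. In section \ref{sec:general} we return to lattices and obtain the following result.

\begin{prop}\label{prop:main} Let $G$ be a finite group, $L$ a $\bz[G]$-lattice of rank $n$, and $r$ the rank of $L^G$.
\begin{itemize}
\item[a)] For every prime $p$ one has $\delta(H^1(G,L)_p)\leq n-r$. In particular $H^1(G,L)$ is killed by $\lcm(1,2,\dots,n-r+1)$.
\item[b)] If $G$ is solvable one has $\delta(H^1(G,L))\leq n-r$.
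\item[c)] Conversely, every finite abelian group $A$ with $\delta(A)\leq n$ is the first cohomology group of a lattice of rank $n$ over a cyclic group.
\end{itemize}
\end{prop}

Thus the $p$-groups which occur in rank $n$ are exactly those with $\delta\leq n$, and $\lcm(1,\dots,n+1)$ is the least integer which can replace (\ref{minkowski}). Part c) and the cyclic case of a) and b) are the known results just recalled. For general $G$ we are not aware of an earlier bound for the exponent of $H^1(G,L)_p$ which is polynomial in $n$. We do not know whether b) holds without the assumption of solvability.

The same inequality solves a problem in Fourier analysis. Gopalan, O'Donnell, Servedio, Shpilka and Wimmer \cite{gossw} showed that a Boolean function on $(\bz/2\bz)^d$ with $n$ nonzero Fourier coefficients is ``granular'': the coefficients have denominator at most $n$, whatever $d$ is. An extension to abelian groups of squarefree exponent was given in \cite{cddgs}. In Prop. \ref{prop:mean} we find the optimal statement at each prime for all finite abelian groups, and a version for non-abelian ones. We conclude with the consequences of Prop. \ref{prop:main} for Brauer groups and for Maranda's theorem on congruent lattices.

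\section{The problem}\label{sec:problem}

Throughout, $G$ is a finite group and $p$ is a prime, possibly equal to $2$. We write
\[ N_G=\sum_{g\in G}g,\qquad e_G=|G|^{-1}N_G.\]
If $R$ is $\bz$ or the ring of integers in a finite extension of $\bq_p$, an $R[G]$-lattice is an $R[G]$-module $L$ which is free of finite rank over $R$, and we set
\[ c(L):=\rk_RL-\rk_RL^G.\]

\subsection{Description of $\delta$} For a finite abelian $p$-group $A$ let
\[ d(A):=\dim_{\bof_p}A/pA=\dim_{\bof_p}A[p]\]
be the number of cyclic factors. Since $p^a-1=(p-1)(1+p+\cdots+p^{a-1})$ we have
\begin{equation}\delta(A)=(p-1)\sum_{k\geq 0}p^k\,d(p^kA).\label{deltaformula}\end{equation}
If $B$ is a subgroup or a quotient of $A$ then $p^kB$ is a subgroup or a quotient of $p^kA$, and therefore
\begin{equation}\delta(B)\leq\delta(A).\label{monotone}\end{equation}
For an arbitrary finite abelian group one has $\delta(A)=\sum_p\delta(A_p)$, so that (\ref{monotone}) holds in general.

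\subsection{Definition of the congruence module} If $E$ is an $R[G]$-lattice then $E^G\subseteq e_GE$ are two lattices of full rank in $(E\otimes\bq)^G$. Their quotient
\[ C(E):=e_GE/E^G\]
is a finite $R$-module killed by $|G|$. It measures the denominators which are introduced by averaging over $G$. For $R=\bz$ one has $C(E)_p=C(E\otimes\bz_p)$. By (\ref{monotone}) the next proposition shows that bounding $\delta(H^1(G,L))$ in terms of $c(L)$ is the same problem as bounding $\delta(C(E))$ in terms of $c(E)$.

\begin{prop}\label{prop:reform}
\begin{itemize}
\item[a)] For every $R[G]$-lattice $L$ there is an $R[G]$-lattice $E$ with $c(E)=c(L)$ and a surjection $C(E)\to H^1(G,L)$.
\item[b)] For every $R[G]$-lattice $E$ there is an $R[G]$-lattice $L$ with $c(L)=c(E)$ and an injection $C(E)\to H^1(G,L)$.
\end{itemize}
\end{prop}

\begin{proof} Choose cocycles $z_1,\dots,z_t:G\to L$ whose classes generate $H^1(G,L)$, and let $G$ act on $E=L\oplus R^t$ by
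\[ g(x,a)=\Bigl(gx+\sum_ia_iz_i(g),\,a\Bigr).\]
We obtain an exact sequence
\[ 0\to L\to E\xrightarrow{\ \rho\ }R^t\to 0\]
with trivial action on $R^t$. It splits rationally, so $c(E)=c(L)$. The connecting map $R^t\to H^1(G,L)$ sends the $i$-th basis vector to the class of $z_i$, hence
\[ H^1(G,L)\cong R^t/\rho(E^G).\]
Extending $\rho$ to $E\otimes\bq$ we have $\rho(e_Gx)=\rho(x)$. So $\rho$ maps $e_GE$ onto $R^t$, which gives a). For b) let $L$ be the kernel of $e_G:E\to e_GE$ and take the connecting map $e_GE\to H^1(G,L)$, whose kernel is $E^G$.
\end{proof}

\section{The norm inequality}\label{sec:norm}

This section is concerned with finite modules only. All dimensions are taken over $\bof_p$.

\subsection{Groups of order $p$} Let $G=\langle\sigma\rangle$ have order $p$, write $N=N_G$, and let $X$ be a finite $\bz_p[G]$-module. The Tate cohomology groups
\[ \hat H^0(X)=X^G/NX,\qquad \hat H^{-1}(X)=\ker(N:X\to X)/(\sigma-1)X\]
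are killed by $p$. They have the same order because the Herbrand quotient of a finite module is $1$ \cite[Ch. VIII, \S 4]{serre}. We denote their common dimension by $h(X)$.

\begin{definition} Set
\[ s(X):=\dim N(X[p]),\qquad q(X):=\dim N(X/pX)\]
and
\[ m(X):=\min\{s(X),q(X)\}.\]
\end{definition}

On an $\bof_p[G]$-module the operator $\sigma-1$ has Jordan blocks of size at most $p$, and $N=(\sigma-1)^{p-1}$. Hence $s(X)$ and $q(X)$ count the blocks of size $p$ in $X[p]$ and in $X/pX$. These two numbers can be different, and both are needed in what follows.

\begin{lemma}\label{lemma:h} One has $h(X)\leq d(X)-p\cdot m(X)$.
\end{lemma}

\begin{proof} The number of Jordan blocks in $X[p]$ is $\dim X[p]^G=d(X^G)$. As $X[p]$ has dimension $d(X)$ and $s(X)$ of the blocks have size $p$, we find
\[ d(X^G)\leq d(X)-(p-1)s(X).\]
Next, $N$ acts on $X^G$ as multiplication by $p$. Thus $pX^G\subseteq NX\subseteq X^G$ and
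\[ h(X)=d(X^G)-\dim NX/pX^G.\]
Reduction modulo $pX$ maps $NX/pX^G$ onto $N(X/pX)$, so the last dimension is at least $q(X)$. Altogether
\[ h(X)\leq d(X)-(p-1)s(X)-q(X)\leq d(X)-p\cdot m(X).\qedhere\]
\end{proof}

\begin{lemma}\label{lemma:d} One has $d(NX)\leq m(X)+h(pX)$.
\end{lemma}

\begin{proof} The sequence $0\to X[p]\to X\xrightarrow{p}pX\to 0$ induces an exact sequence
\[ \hat H^{-1}(pX)\to\hat H^0(X[p])\to\hat H^0(X).\]
The kernel of the second map is
\[ (X[p]\cap NX)/N(X[p])=(NX)[p]/N(X[p])\]
and has dimension $d(NX)-s(X)$. Therefore $d(NX)\leq s(X)+h(pX)$.

On the other hand, the surjection $NX/pNX\to N(X/pX)$ has kernel
\[ (NX\cap pX)/N(pX)\subseteq (pX)^G/N(pX)=\hat H^0(pX).\]
Therefore we also have $d(NX)\leq q(X)+h(pX)$.
\end{proof}

\begin{corollary}\label{cor:orderp} For any finite $\bz_p[G]$-module $M$ one has $p\cdot\delta(NM)\leq\delta(M)$.
\end{corollary}

\begin{proof} Put $m_k=m(p^kM)$. Lemma \ref{lemma:d} for $X=p^kM$, followed by Lemma \ref{lemma:h} for $X=p^{k+1}M$, gives
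\[ d(p^kNM)\leq m_k-p\cdot m_{k+1}+d(p^{k+1}M)\]
for all $k\geq 0$. We multiply by $p^{k+1}$ and sum over $k$. All terms vanish for large $k$, and the differences $p^{k+1}m_k-p^{k+2}m_{k+1}$ telescope, so that
\[ p\sum_{k\geq 0}p^k\,d(p^kNM)\leq p\cdot m_0+\sum_{k\geq 1}p^k\,d(p^kM).\]
By Lemma \ref{lemma:h} we have $p\cdot m_0\leq d(M)$, and the claim follows from (\ref{deltaformula}).
\end{proof}

\subsection{Arbitrary groups} Now let $G$ again be any finite group.

\begin{prop}\label{prop:norm} Let $p^b$ be the order of a Sylow $p$-subgroup of $G$. For any finite $\bz_p[G]$-module $M$ one has
\[ p^b\cdot\delta(N_GM)\leq\delta(M).\]
\end{prop}

\begin{proof} Assume first that $G$ is a $p$-group and use induction on $b$, the case $b=0$ being trivial. Let $Z\subseteq G$ be a central subgroup of order $p$. Then $N_ZM$ is a finite $\bz_p[G/Z]$-module and $N_GM=N_{G/Z}(N_ZM)$. The induction hypothesis and Corollary \ref{cor:orderp} give
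\[ p^b\cdot\delta(N_GM)\leq p\cdot\delta(N_ZM)\leq\delta(M).\]
In general let $P$ be a Sylow $p$-subgroup and write $G$ as a disjoint union of cosets $Pg_i$. Then $N_G=N_P\sum_ig_i$, hence $N_GM\subseteq N_PM$, and we conclude by (\ref{monotone}).
\end{proof}

\begin{remark} If $G$ is a $p$-group, equality holds for the modules $(\bz/p^k\bz)[G]$. The example of the trivial module $\bz/p^k\bz$ over a group of order $p$, for large $k$, shows that the weights $p^k$ in (\ref{deltaformula}) could not be replaced by $w^k$ with $1\leq w<p$.
\end{remark}

\section{The cyclic case}\label{sec:cyclic}

The upper bounds of the next section do not use the known results for cyclic groups. We only need the standard examples which show that these bounds are attained.

\subsection{Augmentation ideals} For any finite group $G$ the augmentation ideal $I_G\subseteq\bz[G]$ has rank $|G|-1$, and the sequence $0\to I_G\to\bz[G]\to\bz\to 0$ gives
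\begin{equation} I_G^G=0,\qquad H^1(G,I_G)\cong\bz/|G|\bz.\label{augmentation}\end{equation}

\begin{proof}[Proof of Prop. \ref{prop:main} c)] Write $A\cong\bigoplus_i\bz/q_i\bz$ with prime powers $q_i$. Let $G$ be a cyclic group whose order is divisible by all $q_i$, and let $G_i$ be its quotient of order $q_i$. Since there is no nonzero homomorphism from a finite group to a lattice, inflation is an isomorphism $H^1(G_i,I_{G_i})\cong H^1(G,I_{G_i})$, and $H^1(G,\bz)=0$. By (\ref{augmentation}) the lattice
\[ L=\bz^{n-\delta(A)}\oplus\bigoplus_iI_{G_i}\]
has rank $n$ and $H^1(G,L)\cong A$.
\end{proof}

\begin{remark} For $G=(\bz/p\bz)^a$ the group $H^1(G,I_G)$ is cyclic of order $p^a$, whereas the first cohomology of every cyclic subgroup is killed by $p$. So equality in Prop. \ref{prop:main} a) also occurs for non-cyclic groups, and restriction to cyclic subgroups cannot prove it.
\end{remark}

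\subsection{Roots of unity} Let $\bar\bz_p$ be the ring of integers of $\bar\bq_p$ and $v$ the valuation with $v(p)=1$.

\begin{definition} Let $\psi_p:[0,\infty)\to[1,\infty)$ be the function with $\psi_p(a)=p^a$ for integers $a\geq 0$ which is linear between consecutive integers. Its inverse is
\[ \lambda_p(x)=a+\frac{x-p^a}{p^a(p-1)}\qquad\text{for }p^a\leq x\leq p^{a+1}.\]
\end{definition}

Both functions are increasing, and $\lambda_p(x)\leq\log_px$ because the logarithm is concave.

\begin{lemma}\label{lemma:roots} For each $n\geq 1$ there is a function $f:G\to\bar\bz_p$ on a cyclic $p$-group which is a linear combination of $n$ distinct characters with nonzero coefficients, the coefficient of the trivial character having valuation $-\lambda_p(n)$.
\end{lemma}

\begin{proof} Let $p^a\leq n\leq p^{a+1}$ and choose a set $S$ of $n$ roots of unity with $\mu_{p^a}\subseteq S\subseteq\mu_{p^{a+1}}$. Put $Q(T)=\prod_{\zeta\in S}(T-\zeta)$ and
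\[ f(k)=\sum_{\zeta\in S}\frac{\zeta^k}{Q'(\zeta)},\qquad k\in G=\bz/p^{a+1}\bz.\]
By Lagrange interpolation, $f(k)$ for $k\geq 0$ is the coefficient of $T^{n-1}$ in the remainder of $T^k$ modulo the monic polynomial $Q\in\bar\bz_p[T]$. Hence $f$ is integral. The coefficient of the trivial character is $1/Q'(1)$. Since $\prod_{1\neq\zeta\in\mu_{p^a}}(1-\zeta)=p^a$, and the other $n-p^a$ elements of $S$ have order $p^{a+1}$, we get
\[ v(Q'(1))=a+\frac{n-p^a}{p^a(p-1)}=\lambda_p(n).\qedhere\]
\end{proof}

\section{Results for arbitrary finite groups}\label{sec:general}

\subsection{The main result} We now apply the norm inequality to the reductions of a lattice modulo high powers of $p$. The order of $G$ cancels in the limit.

\begin{prop}\label{prop:congruence} For any finite group $G$ and any $\bz_p[G]$-lattice $E$ one has
\[ \delta(C(E))\leq c(E).\]
\end{prop}

\begin{proof} Let $n$ and $r$ be the ranks of $E$ and $E^G$, and let $p^b$ be the order of a Sylow $p$-subgroup. By the theorem on elementary divisors there are a basis $x_1,\dots,x_r$ of $E^G$ and integers $0\leq a_i\leq b$ such that the $p^{-a_i}x_i$ form a basis of $e_GE$. Then
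\[ C(E)\cong\bigoplus_{i=1}^r\bz/p^{a_i}\bz,\qquad N_GE=p^be_GE=\bigoplus_{i=1}^r\bz_p\cdot p^{b-a_i}x_i.\]
Since $E/E^G$ is torsion free, the $x_i$ are part of a $\bz_p$-basis of $E$. For $k\geq b$ the finite module $M=E/p^kE$ therefore satisfies
\[ N_GM\cong\bigoplus_{i=1}^r\bz/p^{k-b+a_i}\bz,\]
and Prop. \ref{prop:norm} says that
\[ p^b\sum_{i=1}^r\bigl(p^{k-b+a_i}-1\bigr)\leq n(p^k-1).\]
Dividing by $p^k$ and letting $k\to\infty$ we obtain $\sum_{i=1}^rp^{a_i}\leq n$, that is $\delta(C(E))\leq n-r$.
\end{proof}

\begin{proof}[Proof of Prop. \ref{prop:main} a)] Choose $E$ as in Prop. \ref{prop:reform} a). By (\ref{monotone}) and Prop. \ref{prop:congruence}
\[ \delta(H^1(G,L)_p)\leq\delta(C(E\otimes\bz_p))\leq c(E)=n-r.\]
In particular each cyclic factor of prime power order in $H^1(G,L)$ has order at most $n-r+1$.
\end{proof}

\subsection{Solvable groups} For a solvable group we shall see that different primes draw on different isotypic components of the lattice. We use Hall's theorem \cite{hall}: a finite solvable group has, for each prime $p$, a subgroup $H_p$ whose order is prime to $p$ and whose index is a power of $p$.

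\begin{prop}\label{prop:solvable} If $G$ is solvable and $E$ is a $\bz[G]$-lattice then $\delta(C(E))\leq c(E)$.
\end{prop}

\begin{proof} Let $V=E\otimes\bq$ and decompose the submodule generated by $V^{H_p}$ as
\[ \bq[G]\cdot V^{H_p}=V^G\oplus V_p\]
with a $\bq[G]$-module $V_p$. Each simple constituent of $V_p$ is nontrivial and occurs in $\bq[G/H_p]$. If $\ell\neq p$ is another prime then $G=H_pH_\ell$, the two indices being coprime. The dimension of $\Hom_G(\bq[G/H_p],\bq[G/H_\ell])$ is the number of double cosets, hence equals $1$, and so the trivial representation is the only common constituent of these two permutation modules. It follows that the $V_p$ have pairwise no constituent in common. Their sum is therefore direct, and
\begin{equation}\sum_p\dim_\bq V_p\leq c(E).\label{disjoint}\end{equation}

Now fix $p$, write $H=H_p$ and $E_p=E\otimes\bz_p$, and consider the sublattice
\[ E':=\bz_p[G]\cdot E_p^H\subseteq E_p.\]
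It satisfies $c(E')=\dim_\bq V_p$ and $(E')^G=E_p^G$. As $|H|$ is prime to $p$ we have $e_HE_p=E_p^H\subseteq E'$, and the identity $e_G=e_Ge_H$ shows that $e_GE_p=e_GE'$. Hence $C(E)_p=C(E')$, and Prop. \ref{prop:congruence} gives $\delta(C(E)_p)\leq\dim_\bq V_p$. We conclude by summing over $p$ and using (\ref{disjoint}).
\end{proof}

Together with Prop. \ref{prop:reform} a) and (\ref{monotone}) this proves Prop. \ref{prop:main} b).

\subsection{Ramified coefficients} Let $K/\bq_p$ be a finite extension with ring of integers $\co$. A bound for the exponent alone would deteriorate under restriction of scalars to $\bz_p$. The bound for $\delta$ does not.

\begin{lemma}\label{lemma:ramified} For $0\neq x\in\co$ one has $\delta(\co/x\co)=[K:\bq_p]\cdot(\psi_p(v(x))-1)$.
\end{lemma}

\begin{proof} Write $v(x)=a+t$ with $a\in\bz$ and $0\leq t<1$, and put $A=\co/x\co$. Then $d(p^kA)$ equals $[K:\bq_p]$ for $k<a$, equals $t\cdot[K:\bq_p]$ for $k=a$, and vanishes for $k>a$. By (\ref{deltaformula})
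\[ \delta(A)=[K:\bq_p]\cdot\bigl(p^a-1+t(p-1)p^a\bigr)=[K:\bq_p]\cdot(\psi_p(a+t)-1).\qedhere\]
\end{proof}

\begin{prop}\label{prop:ramified} Let $E$ be an $\co[G]$-lattice and let $A$ be either of the modules $C(E)$ and $H^1(G,E)$. If $A\cong\bigoplus_i\co/x_i\co$ then
\[ \sum_i\bigl(\psi_p(v(x_i))-1\bigr)\leq\rk_\co E-\rk_\co E^G.\]
\end{prop}

\begin{proof} View $E$ as a $\bz_p[G]$-lattice. This does not change $A$ and multiplies both ranks by $[K:\bq_p]$. By Prop. \ref{prop:congruence}, combined in the second case with Prop. \ref{prop:reform} a) and (\ref{monotone}), we have
\[ \delta(A)\leq[K:\bq_p]\cdot(\rk_\co E-\rk_\co E^G).\]
Now apply Lemma \ref{lemma:ramified} and divide by $[K:\bq_p]$.
\end{proof}

\subsection{Fourier coefficients} By the {\em rank} of a function $f$ on $G$ with values in a field of characteristic zero we mean the dimension of the space spanned by its left translates. If $G$ is abelian we write
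\[ \hat f(\chi)=\frac{1}{|G|}\sum_{g\in G}f(g)\chi(g)^{-1}\]
for the Fourier coefficients. The rank is then the number of characters $\chi$ with $\hat f(\chi)\neq 0$.

\begin{prop}\label{prop:mean} Let $G$ be a finite group and $f:G\to\bar\bz_p$ a function of rank $n\geq 1$.
\begin{itemize}
\item[a)] The mean value $\mu=|G|^{-1}\sum_gf(g)$ satisfies $v(\mu)\geq-\lambda_p(n)\geq-\log_pn$.
\item[b)] If $G$ is abelian then $v(\hat f(\chi))\geq-\lambda_p(n)$ for every character $\chi$.
\end{itemize}
For all $p$ and $n$ the bound $-\lambda_p(n)$ is attained.
\end{prop}

\begin{proof} For a) we may assume $v(\mu)<0$. Choose $\co$ containing the values of $f$ and let $E$ be the $\co$-span of the left translates of $f$, an $\co[G]$-lattice of rank $n$. The operator $e_G$ sends each translate to the constant function $\mu$, so $e_GE=\co\mu$. The elements of $E^G$ are constant functions with values in $\co$. Hence $E^G$ has rank one and $C(E)\cong\co/x\co$ with $v(x)\geq-v(\mu)$. Prop. \ref{prop:ramified} gives $\psi_p(v(x))-1\leq n-1$, and so $-v(\mu)\leq\lambda_p(n)$.

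Part b) is a) for the function $f\chi^{-1}$, which is again integral of rank $n$. The last assertion is Lemma \ref{lemma:roots}.
\end{proof}

Taking norms, as in \cite{cddgs}, one obtains an archimedean lower bound.

\begin{corollary} Let $G$ be an abelian $p$-group and $f:G\to\{-1,0,1\}$ a function with $n$ nonzero complex Fourier coefficients. If $\chi$ has order $m$ and $\hat f(\chi)\neq 0$ then
\[ |\hat f(\chi)|\geq n^{-\lceil\varphi(m)/2\rceil},\]
where $\varphi$ is Euler's function.
\end{corollary}

\begin{proof} The number $\hat f(\chi)\in\bq(\zeta_m)$ is integral outside $p$. By Prop. \ref{prop:mean} b) it has valuation at least $-\log_pn$ under every embedding into $\bar\bq_p$. Its norm to $\bq$ therefore has absolute value at least $n^{-\varphi(m)}$. This is the claim if $m\leq 2$. If $m\geq 3$ then two of the factors in the norm are $\hat f(\chi)$ and its complex conjugate, and the others have absolute value at most $1$. So $|\hat f(\chi)|^2\geq n^{-\varphi(m)}$.
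\end{proof}

\subsection{Brauer groups and congruent lattices} For a variety $X$ over a field $k$ with separable closure $k_s$ let $\Br_1(X)$ be the kernel of $\Br(X)\to\Br(X_{k_s})$ and $\Br_0(X)$ the image of $\Br(k)$.

\begin{corollary} Let $X/k$ be smooth, projective and geometrically integral, and assume that $\Pic(X_{k_s})$ is free of finite rank $\rho\geq 1$. Then for every prime $p$
\[ \delta\bigl((\Br_1(X)/\Br_0(X))_p\bigr)\leq\rho-\rk\Pic(X),\]
and $\Br_1(X)/\Br_0(X)$ is killed by $\lcm(1,\dots,\rho)$.
\end{corollary}

\begin{proof} The Hochschild--Serre spectral sequence embeds $\Br_1(X)/\Br_0(X)$ into $H^1(k,L)$, where $L=\Pic(X_{k_s})$. The Galois group acts on $L$ through a finite quotient $G$, and $H^1(k,L)=H^1(G,L)$ since $L$ is torsion free. Moreover $L^G$ contains $\Pic(X)$, which has positive rank because it contains an ample class. Now apply Prop. \ref{prop:main} a) and (\ref{monotone}).
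\end{proof}

For K3 surfaces in characteristic zero one has $\rho\leq 20$, and we obtain the annihilator
\[ 2^4\cdot 3^2\cdot 5\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19.\]
For comparison, (\ref{minkowski}) with $n=19$ is $2^{35}\cdot 3^{13}\cdot 5^4\cdot 7^3\cdot 11\cdot 13\cdot 17\cdot 19$.

Finally, Maranda \cite{maranda} proved that two $\bz_p[G]$-lattices which are isomorphic modulo $p^k$ are isomorphic, provided $p^k\nmid|G|$. His argument, with Prop. \ref{prop:ramified} in place of the fact that $|G|$ kills cohomology, gives a modulus which does not depend on $G$.

\begin{corollary} Let $L$ and $L'$ be $\bz_p[G]$-lattices of rank $n$ and assume $p^k>n^2+1$. If $L/p^kL\cong L'/p^kL'$ as $G$-modules then $L\cong L'$.
\end{corollary}

\begin{proof} Let $Y=\Hom_{\bz_p}(L,L')$ and lift the given isomorphism to an element $u\in Y$. Then $gu-u=p^kz(g)$ for a cocycle $z:G\to Y$. By Prop. \ref{prop:ramified} for $\co=\bz_p$ the exponent of $H^1(G,Y)$ is at most $n^2+1$, hence divides $p^{k-1}$. So $p^{k-1}z(g)=gw-w$ for some $w\in Y$. The map $u-pw$ is $G$-equivariant, and it is an isomorphism since it is one modulo $p$.
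\end{proof}

\begin{remark} For fixed $p$ the required $k$ is optimal up to a factor tending to $2$. Indeed, let $G$ be cyclic of order $n=p^a$ with $a\geq 2$, let $I=I_G\otimes\bz_p$, and let $z$ be a cocycle generating $H^1(G,I)$. The extension $E$ of $\bz_p$ by $I$ defined by $p^{a-1}z$ is isomorphic to $I\oplus\bz_p$ modulo $p^{a-1}$. The two lattices are not isomorphic, since their first cohomology groups have orders $p^{a-1}$ and $p^a$.
\end{remark}

\end{document}
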